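\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\Cent}{C}

\title{The abundance of a finite $p$-group and lower bounds for representation growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  P.~Hall's class number formula expresses the number of conjugacy classes of
  a group of order $p^m$ in terms of $p$, $m$, and a non-negative integer $a$,
  the abundance of the group.
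  We prove that $m = O(p(a+1))$. For each fixed $a$, this is best possible up
  to a constant factor.
  We also obtain a super-logarithmic lower bound for class numbers which
  retains the factor $p^2$ of Hall's bound.
  Finally, we show that every infinite pro-$p$ group has at least
  $c \log n\log\log n$ irreducible characters of degree at most $n$ for all
  large $n$, where $c>0$ is absolute.
  The proofs use weighted averages of the sizes of the kernels of the maps
  $x-1$ on abelian normal sections.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

This article is concerned with how few conjugacy classes a group of order
$p^m$ can have, and in particular with the way in which the answer depends on
the prime~$p$.
We begin by describing three related problems and what is known about them.
Throughout, $\kk(G)$ denotes the number of conjugacy classes of a finite group
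$G$. Logarithms without a subscript are natural.

\paragraph{Hall's formula and abundance.}
Let $G$ have order $p^m$, where $m = 2n+e$ and $e \in \{0,1\}$.
P.~Hall showed (see \cite[Satz V.15.2]{Hup67}) that
\begin{equation}
  \label{eq:hall}
  \kk(G) = n(p^2-1) + p^e + a(G)\,(p^2-1)(p-1)
\end{equation}
for an integer $a(G) \ge 0$, called the \textbf{abundance} of $G$.
Thus $G$ has at least about $p^2m/2$ conjugacy classes, and $a(G)$ measures
the excess.

Poland~\cite{Pol68} proved that $a(G) = 0$ forces $m \le p+2$; this case was
studied further by Fern\'andez-Alcober and Shepherd~\cite{FS98}.
In the other direction, for $p \ge 5$, Kov\'acs and
Leedham-Green~\cite{KLG86} constructed groups of order $p^p$ with fewer than
$p^3$ classes. By \eqref{eq:hall}, these groups have abundance zero.
Poland's theorem raises the problem of bounding $m$ in terms of $p$ and $a(G)$
in general.
Jaikin-Zapirain~\cite{JZ00} showed that such a bound exists.
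His lower bound for $a(G)$ is of the order of $\sqrt m/p$, so the resulting
bound for $m$ is quadratic both in $p$ and in $a(G)$.
To the author's knowledge, it has remained open whether $m$ is bounded
linearly in $p$ for each fixed abundance, as it is for abundance zero.

\paragraph{Super-logarithmic lower bounds.}
Pyber~\cite{Pyb92} obtained an almost logarithmic lower bound for the class
number of an arbitrary finite group.
He also asked whether infinitely many $p$-groups can have at most $cm$ classes
for some constant $c$; for computational data, see \cite{BW00}.
Jaikin-Zapirain~\cite{JZ11} answered this question by proving that, for an
absolute constant $c>0$, all sufficiently large finite nilpotent groups satisfy
\begin{equation}
  \label{eq:jaikin}
  \kk(G) \ge c\, \frac{\log |G| \,\log\log |G|}{\log\log\log |G|}.
\end{equation}
For fixed $p$, this is eventually stronger than Hall's bound.
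However, a bound of this shape, even with an additional factor of $p$, only
overtakes $p^2m/2$ when $m$ is exponentially large in terms of $p$.

\paragraph{Representation growth.}
For a profinite group $G$, let $r_n(G)$ be the (possibly infinite) number of
continuous complex irreducible characters of $G$ of degree at most $n$.
Craven~\cite{Cra10} investigated how slowly $r_n(G)$ can grow when $G$ is
infinite.
Every finite quotient $H$ of $G$ with $|H| \le n$ satisfies
$r_n(G) \ge \kk(H)$, so \eqref{eq:jaikin} yields lower bounds for $r_n(G)$.
The bounds obtained in this way are smaller than $\log n\log\log n$ by an
unbounded factor.

\paragraph{Results I: finite $p$-groups.}
Our first result shows that the linear bound persists for every abundance.

\begin{thm}
  \label{thm:abundance}
  There exists an absolute constant $C$ such that every group $G$ of prime
  power order $p^m$ satisfies
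  \[
  m \le p \cdot \max\bigl(C,\, 10\,a(G)\bigr).
  \]
\end{thm}

Together with the examples in \cite{KLG86}, this determines the dependence on
$p$ up to a constant factor.

\begin{cor}
  Fix $a \ge 0$, and let $p^{\mu(p,a)}$ be the largest order of a $p$-group
  of abundance at most $a$.
  Then $\mu(p,a) = \Theta(p)$ as $p \to \infty$. \qed
\end{cor}

One ingredient of our proof of Theorem~\ref{thm:abundance} is the following
bound. It combines the factor $p^2$ from \eqref{eq:hall} with the
super-logarithmic growth in \eqref{eq:jaikin}.

\begin{thm}
  \label{thm:uniform}
  Let $G$ be a group of order $p^m$, where $m \ge 2$, and let
  $L = 1 + \log_p m$. Then
  \[
  \kk(G) \ge 10^{-6}\, p^2 m \cdot \frac{L}{1 + \log_p L}.
  \]
\end{thm}

For $m = p$, Theorem~\ref{thm:uniform} is sharp up to the constant, again by
\cite{KLG86}.
For fixed $p$, it has the same order of magnitude as \eqref{eq:jaikin}; the
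improvement lies in the dependence on $p$.
In particular, we do not determine the least class number of a group of order
$p^m$ for fixed $p$ and large $m$; see \S\ref{s:further}.

\paragraph{Results II: profinite groups.}
For infinite groups, we are able to remove the analogue of the denominator in
\eqref{eq:jaikin}. This is an improvement for every individual prime.

\begin{thm}
  \label{thm:prop}
  Let $G$ be an infinite pro-$p$ group. Then
  \[
  \liminf_{n\to\infty} \frac{r_n(G)}{\log n\,\log\log n}
  \ge 10^{-4}\Bigl(\frac{p}{\log p}\Bigr)^2.
  \]
\end{thm}

\begin{cor}
  \label{cor:profinite}
  Let $G$ be an infinite profinite group.
  Then there exists $c > 0$ such that $r_n(G) \ge c\log n\,\log\log n$ for
  infinitely many $n$.
\end{cor}

\paragraph{Method.}
Let $A$ be an abelian normal subgroup of a finite $p$-group $G$.
The number of classes of $G$ in $A$ is the average size of the kernel of
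$x-1$ on $A$, taken over $x \in G$.
(The relationship between average sizes of kernels and orbits is developed in
\cite{Ros18}; we only need the underlying double count.)
If we weight each kernel by the order of $x$ on $A$, then the average is still
at most $\kk(G)$.
Elements with small kernels have large order.
By moving along a $G$-invariant flag of $A$, we show that the weighted average
therefore receives a comparable contribution from each of logarithmically many
scales.

The idea of bounding class numbers of $p$-groups by means of element orders is
due to Jaikin-Zapirain~\cite{JZ11}.
The inequality between order, rank, and fixed points in
Lemma~\ref{lem:order}(\ref{lem:order2}) is standard in the theory of
automorphisms with few fixed points; cf.\ \cite{Sha93}.
Apart from \eqref{eq:hall}, our proofs of Theorems~\ref{thm:abundance} and
\ref{thm:uniform} use only elementary group theory.

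\paragraph{Outline.}
In \S\ref{s:averages}, we derive two lower bounds for $\kk(G)$ from an abelian
normal subgroup, one involving its rank and one involving its large cyclic
factors.
In \S\ref{s:sections}, we find a section to which they can be applied and
prove Theorem~\ref{thm:uniform}.
Theorem~\ref{thm:abundance} is proved in \S\ref{s:abundance}, and
Theorem~\ref{thm:prop} and Corollary~\ref{cor:profinite} in
\S\ref{s:profinite}.
Some questions which remain open are recorded in \S\ref{s:further}.

\section{Weighted averages over abelian normal subgroups}
\label{s:averages}

In this section, $G$ is a finite $p$-group and $A \ne 0$ is an abelian normal
subgroup of $G$.
We write $A$ additively and let $G$ act on the right by conjugation.
Let $|A| = p^R$, let $A[p^s] = \{ v \in A : p^s v = 0\}$, and let
$d = \dim_{\mathbf F_p} A[p]$ be the rank of $A$.
For $x \in G$, let $o(x)$ be the order of the automorphism of $A$ induced
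by~$x$.

\subsection{Orbits and centralisers}

For a union $X$ of conjugacy classes of $G$, let $\kk_G(X)$ be the number of
classes in $X$, and let $\Cent_X(x)$ be the set of elements of $X$ which
commute with $x$.
Counting commuting pairs in $G \times X$ in two ways gives
\begin{equation}
  \label{eq:average}
  \kk_G(X) = \frac 1{|G|}\sum_{x\in G} |\Cent_X(x)|.
\end{equation}
We will often use that $\kk(H) \le \kk(G)$ for each quotient $H$ of $G$.

\begin{lemma}
  \label{lem:layers}
  Let $M \le N$ be normal subgroups of $G$ with $|N:M| = p^b$.
  \begin{enumerate}
  \item \label{lem:layers1}
    If $N/M$ is central in $G/M$, then $\kk_G(N\setminus M) \ge p^b-1$.
  \item \label{lem:layers2}
    In any case, $\kk_G(N\setminus M) \ge (p-1)b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In (\ref{lem:layers1}), each coset of $M$ in $N$ is a union of classes.
  For (\ref{lem:layers2}), apply (\ref{lem:layers1}) to the factors of a chief
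  series of $G$ between $M$ and $N$.
\end{proof}

\begin{lemma}
  \label{lem:order}
  Let $x \in G$ and $|\Cent_A(x)| = p^b$. Then:
  \begin{enumerate}
  \item \label{lem:order1} $|\Cent_G(x)| \ge o(x)\, p^b$.
  \item \label{lem:order2} $o(x) \ge d/b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The quotient $\Cent_G(x)/\Cent_A(x)$ acts on $A$, so the image of $x$ in it
  has order at least $o(x)$. This proves (\ref{lem:order1}).
  Since $o(x)$ is a power of $p$, we have $(x-1)^{o(x)} = 0$ on $A[p]$.
  The kernel of $x-1$ on $A[p]$ has dimension at most $b$, whence
  $d \le o(x)\,b$.
\end{proof}

\subsection{Subgroups of large rank}
\label{ss:rank}

For a real number $z > 0$, let
\[
Q(z) := \min\{ p^i : i \ge 1,\ p^i \ge z\}.
\]
The function $Q$ is non-decreasing, and
\begin{equation}
  \label{eq:Q}
  Q(uz) \le p\,u\,Q(z) \quad (u \ge 1),
  \qquad\qquad
  Q(z) = p + (p-1)\sum_{\substack{i \ge 1\\ p^i < z}} p^i.
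\end{equation}

\begin{lemma}
  \label{lem:hyperplane}
  Let $B \ne 0$ be a $G$-invariant subgroup of index $p$ in $A$.
  Let $x\in G$ and $|\Cent_B(x)| = p^b$.
  Then $b \ge 1$ and $|\Cent_G(x)| \ge Q(d/b)\,p^b$.
\end{lemma}
\begin{proof}
  Since $B$ meets the centre of $G$ non-trivially, $b \ge 1$.
  We apply Lemma~\ref{lem:order}.
  If $\Cent_A(x) = \Cent_B(x)$, then $x$ acts non-trivially on $A$ and
  $o(x) \ge d/b$. Hence $o(x) \ge Q(d/b)$.
  Otherwise, $|\Cent_A(x)| = p^{b+1}$ and $p\,o(x) \ge pd/(b+1) \ge d/b$.
  Hence $p\,o(x) \ge Q(d/b)$.
\end{proof}

By a \textbf{flag} of $A$, we mean a series
$0 = A_0 < A_1 < \dotsb < A_R = A$ of $G$-invariant subgroups;
thus $|A_j| = p^j$.
The following is our main inequality.

\begin{prop}
  \label{prop:rank}
  Let $(A_j)$ be a flag of $A$.
  Let $N_j = \kk_G(A_j\setminus\{0\})$ for $1 \le j \le R$, and let $N_j = 0$
  for $j \le 0$. Then
  \[
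  \kk(G) \ge \frac p{p+2}\Bigl( p\,N_{R-1} +
  (p-1)\sum_{i\ge 1} p^i\, N_{\lceil d/p^i\rceil - 2}\Bigr).
  \]
\end{prop}
\begin{proof}
  If $R = 1$, then the right-hand side vanishes, so let $R \ge 2$.
  For $x \in G$, define
  \[
  c_j(x) = |\Cent_{A_j}(x)| - |\Cent_{A_{j-1}}(x)|
  \quad\text{and}\quad
  S(x) = \sum_{j=1}^{R-1} c_j(x)\, Q\Bigl(\frac d{j+1}\Bigr).
  \]
  We claim that
  \begin{equation}
    \label{eq:pointwise}
    S(x) \le \Bigl(1 + \frac 2p\Bigr) |\Cent_G(x)|.
  \end{equation}

  Let $|\Cent_{A_{R-1}}(x)| = p^b$.
  Each index $|\Cent_{A_j}(x) : \Cent_{A_{j-1}}(x)|$ is $1$ or $p$.
  Hence, for $1 \le j \le R-1$, the number $c_j(x)$ is non-zero at precisely
  $b$ indices $j_1 < \dotsb < j_b$, and $c_{j_s}(x) = p^s - p^{s-1}$.
  As $j_s \ge s$,
  \[
  S(x) \le \sum_{s=1}^b (p^s - p^{s-1})\, Q\Bigl(\frac d{s+1}\Bigr).
  \]
  Write $s = b-i$.
  If $i \le 1$, then $Q(d/(s+1)) \le Q(d/b)$.
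  If $i \ge 2$, then
  \[
  \frac b{s+1} = 1 + \frac{i-1}{s+1} \le \frac{i+1}2,
  \]
  so that $Q(d/(s+1)) \le \frac{p(i+1)}2\, Q(d/b)$ by \eqref{eq:Q}.
  Therefore,
  \begin{align*}
    \frac{S(x)}{Q(d/b)\,p^b}
    & \le \Bigl(1-\frac 1p\Bigr)
      \Bigl(1 + \frac 1p + \sum_{i\ge 2}\frac{i+1}{2p^{i-1}}\Bigr) \\
    & = 1 - \frac 1{p^2} + \frac 1{2p}\Bigl(3 + \frac 1{p-1}\Bigr)
      \le 1 + \frac 2p,
  \end{align*}
  and \eqref{eq:pointwise} follows from Lemma~\ref{lem:hyperplane}.

  By \eqref{eq:average}, the average of $c_j(x)$ over $x \in G$ is
  $N_j - N_{j-1}$, and that of $|\Cent_G(x)|$ is $\kk(G)$. Thus,
  \[
  \Bigl(1+\frac 2p\Bigr)\kk(G) \ge
  \sum_{j=1}^{R-1} (N_j - N_{j-1})\, Q\Bigl(\frac d{j+1}\Bigr).
  \]
  Expand $Q$ using \eqref{eq:Q}.
  The condition $p^i < d/(j+1)$ is equivalent to
  $j \le \lceil d/p^i\rceil - 2$, and the latter number is less than $R$.
  For each $i$, the sum over $j$ therefore telescopes to the stated term.
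\end{proof}

\subsection{Subgroups of large exponent}
\label{ss:exponent}

Proposition~\ref{prop:rank} is of little use if $d$ is much smaller than $R$.
In that case, $A$ has many large cyclic factors, and these force $\kk(G)$ to
be large for a different reason.
Write $A$ as a direct sum of cyclic groups, and let $\rho_i$ be the number of
summands of order greater than $p^i$.
Then $d = \rho_0 \ge \rho_1 \ge \dotsb$ and $R = \sum_{i \ge 0}\rho_i$.

\begin{prop}
  \label{prop:exponent}
  $\kk(G) \ge (p-1)\,p^s\rho_{2s-1}$ for each $s \ge 1$.
\end{prop}
\begin{proof}
  Let $X$ be the set of elements of $p^sA$ of order exactly $p^s$, and let
  $B = A[p^s]$, so that $X \subset B$.
  We claim that for all $x \in G$,
  \begin{equation}
    \label{eq:norm}
    |\Cent_G(x)| \ge p^s\, |\Cent_X(x)|.
  \end{equation}
  Write $o(x) = p^a$.
  By Lemma~\ref{lem:order}(\ref{lem:order1}), we may assume that $a < s$.
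  We may also assume that $x$ fixes some $v \in X$, say $v = p^s u$ with
  $u\in A$. The element
  \[
  u' = u\,(1 + x + \dotsb + x^{p^a-1})
  \]
  is fixed by $x$, and $p^s u' = p^a v$ has order $p^{s-a}$.
  Hence $u'$ has order $p^{s-a}$ modulo $B$, and so
  $|\Cent_A(x)| \ge p^{s-a}|\Cent_B(x)|$.
  Lemma~\ref{lem:order}(\ref{lem:order1}) now yields \eqref{eq:norm}.

  Averaging \eqref{eq:norm} gives $\kk(G) \ge p^s \kk_G(X)$.
  The set $X$ is the complement of $(p^sA)[p^{s-1}]$ in $(p^sA)[p^s]$.
  Both subgroups are normal in $G$, and the index of the first in the second
  is $p^{\rho_{2s-1}}$.
  It remains to apply Lemma~\ref{lem:layers}(\ref{lem:layers2}).
\end{proof}

\begin{cor}
  \label{cor:tail}
  $R \le (2s-1)\,d + 8\kk(G)/p^{s+1}$ for each $s \ge 1$.
\end{cor}
\begin{proof}
  We have $\rho_0 + \dotsb + \rho_{2s-2} \le (2s-1)d$ and
  \[
  \sum_{i \ge 2s-1}\rho_i \le 2\sum_{t\ge s}\rho_{2t-1}
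  \le \frac{2\kk(G)}{p-1}\sum_{t \ge s}p^{-t}
  = \frac{2\kk(G)}{(p-1)^2p^{s-1}} \le \frac{8\kk(G)}{p^{s+1}}. \qedhere
  \]
\end{proof}

\section{Abelian sections and class numbers}
\label{s:sections}

In this section, $G$ is a group of order $p^m > 1$.

\subsection{Choosing a section}

\begin{defn}
  A \textbf{short filtration} of $G$ is a series
  $G = G_1 \ge G_2 \ge \dotsb$ of normal subgroups such that
  $[G_i,G_j] \le G_{i+j}$ for all $i,j$ and $G_{m+1} = 1$.
  We call it \textbf{elementary} if, in addition, $G_i^p \le G_{2i}$ for
  all~$i$.
\end{defn}

The lower central series is a short filtration.
For any short filtration, the sections $G_n/G_{2n}$ are abelian, and they are
elementary abelian if the filtration is elementary.
It may happen that all of these sections are small compared with $G$.
The next lemma shows that this is then compensated for by the number of
classes along a flag.

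\begin{lemma}
  \label{lem:section}
  Let $(G_i)$ be a short filtration of $G$.
  There are integers $1 \le n < \ell \le 2n$, a real number $w > 0$, and a
  flag $(A_j)$ of the abelian normal subgroup $A = G_n/G_\ell$ of
  $H = G/G_\ell$ with the following properties, where $|A| = p^R$.
  \begin{enumerate}
  \item \label{lem:section1} $wR \ge m/72$.
  \item \label{lem:section2} $p^w \le \kk(G)$.
  \item \label{lem:section3}
    $\kk_H(A_j\setminus\{0\}) \ge (p-1)wj/4$ for all integers $j$ with
    $w \le j \le R$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $m < 2^h \le 2m$, so that $G_{2^h} = 1$.
  For $1 \le t \le h$, let $R_t = \log_p|G_{2^{h-t}} : G_{2^{h-t+1}}|$.
  Then $R_1 + \dotsb + R_h = m$.
  Since $\sum_{t\ge 1}(3/4)^t = 3$, we can choose $t$ with
  $R_t \ge \frac m3 (3/4)^t$. Set
  \[
  n = 2^{h-t} \quad\text{and}\quad w = \frac 1{12}\Bigl(\frac 32\Bigr)^t.
  \]
  Then $wn \le \frac m6 (3/4)^t \le R_t/2$.

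  For $n \le i \le 2n$, let $f(i) = \log_p|G_i:G_{2n}| - w(2n-i)$.
  Choose $\ell$ in this range such that $f(\ell)$ is minimal.
  As $f(\ell) \le f(2n) = 0$, we have
  $\log_p|G_\ell:G_{2n}| \le wn \le R_t/2$.
  Hence $R \ge R_t/2 > 0$, and in particular $\ell > n$.
  Moreover, $wR \ge \frac m{72}(9/8)^t$, which proves (\ref{lem:section1}).

  For $1 \le u \le \ell-n$, let $b_u = \log_p|G_{\ell-u}:G_{\ell-u+1}|$.
  By the choice of $\ell$,
  \begin{equation}
    \label{eq:partial}
    b_1 + \dotsb + b_u = f(\ell-u) - f(\ell) + wu \ge wu.
  \end{equation}
  The subgroup $G_{\ell-1}/G_\ell$ is central in $H$ and has order
  $p^{b_1} \ge p^w$. This proves (\ref{lem:section2}).

  Let $(A_j)$ be any flag which refines the series $(G_{\ell-u}/G_\ell)_u$.
  Given $j$ with $w \le j \le R$, let $u \in \{0,\dotsc,\ell-n\}$ be maximal
  such that $y := j - (b_1+\dotsb+b_u) \ge 0$.
  Then $A_j$ has a series of normal subgroups of $H$ whose factors are
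  centralised by $H$ and have orders $p^{b_1},\dotsc,p^{b_u},p^y$.
  For each integer $b \ge 0$,
  \[
  p^b - 1 = (p-1)(1 + p + \dotsb + p^{b-1}) \ge (p-1)(1 + 2 + \dotsb + b)
  \ge \frac{(p-1)b^2}2.
  \]
  By Lemma~\ref{lem:layers}(\ref{lem:layers1}) and the Cauchy--Schwarz
  inequality,
  \[
  \kk_H(A_j\setminus\{0\}) \ge \frac{p-1}2\,(b_1^2+\dotsb+b_u^2+y^2)
  \ge \frac{(p-1)j^2}{2(u+1)}.
  \]
  Now $u \le j/w$ by \eqref{eq:partial}, and $1 \le j/w$.
  Thus $u+1 \le 2j/w$, and (\ref{lem:section3}) follows.
\end{proof}

\begin{lemma}
  \label{lem:scales}
  In the setting of Lemma~\ref{lem:section}, let $d$ be the rank of $A$.
  Let $I \ge 1$ be an integer with $d \ge p^I\max(4,2w)$.
  Then $\kk(G) \ge p^2\,wd\,I/64$.
\end{lemma}
\begin{proof}
  We apply Proposition~\ref{prop:rank} to $H$ and the flag $(A_j)$.
  For $1 \le i \le I$,
  \[
  \lceil d/p^i\rceil - 2 \ge \frac d{2p^i} \ge w.
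  \]
  By Lemma~\ref{lem:section}(\ref{lem:section3}), we thus have
  $p^i N_{\lceil d/p^i\rceil-2} \ge (p-1)wd/8$ for each such $i$. Hence
  \[
  \kk(G) \ge \kk(H) \ge \frac 12\cdot I\cdot\frac{(p-1)^2wd}8
  \ge \frac{p^2\,wd\,I}{64}. \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

The first part of the following is Theorem~\ref{thm:uniform}.
The second part will be used in \S\ref{s:profinite}.

\begin{thm}
  \label{thm:both}
  Let $m \ge 2$, $L = 1+\log_p m$, and $E = 1+\log_p L$.
  \begin{enumerate}
  \item \label{thm:both1} $\kk(G) \ge 10^{-6}p^2mL/E$.
  \item \label{thm:both2}
    If $G$ has an elementary short filtration, then
    $\kk(G) \ge 10^{-4}p^2mL$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By \eqref{eq:hall}, $\kk(G) \ge (p^2-1)\lfloor m/2\rfloor \ge p^2m/4$.
  As $E \ge 1$, this proves both parts if $L < 80$.
  We may therefore assume that $L \ge 80$, so that $E \le L$.
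  We may also assume that $\kk(G) \le p^2mL$.

  Apply Lemma~\ref{lem:section}, using the lower central series in case
  (\ref{thm:both1}) and the given filtration in case (\ref{thm:both2}).
  Let $d$ be the rank of $A$. We obtain
  \[
  w \le \log_p(p^2mL) = L + E \le 2L
  \quad\text{and hence}\quad
  R \ge \frac m{144L}.
  \]

  Let $s = \lceil 2\log_p L\rceil + 13$.
  Then $s \le 14E$ and $p^{s-1} \ge 2^{12}L^2$, so
  \[
  \frac{8\kk(H)}{p^{s+1}} \le \frac{8mL}{p^{s-1}} \le \frac m{512L}
  \le \frac R2.
  \]
  By Corollary~\ref{cor:tail},
  \begin{equation}
    \label{eq:loss}
    d \ge \frac R{4s} \ge \frac R{56E}.
  \end{equation}
  For $L \ge 80$, we have $32256L^3 \le 2^{L/2-2}$. Since $m = p^{L-1}$, it
  follows that
  \[
  \frac d{\max(4,2w)} \ge \frac{m}{144L\cdot 56L\cdot 4L}
  = \frac{p^{L-1}}{32256L^3} \ge p^{L/2+1}.
  \]
  We may thus take $I = \lceil L/2\rceil$ in Lemma~\ref{lem:scales}, which gives
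  \[
  \kk(G) \ge \frac{p^2\,wd\,L}{128}.
  \]
  By \eqref{eq:loss} and Lemma~\ref{lem:section}(\ref{lem:section1}),
  $wd \ge m/(4032E)$. As $128\cdot 4032 < 10^6$, this proves
  (\ref{thm:both1}).
  In case (\ref{thm:both2}), $A$ is elementary abelian, so
  $wd = wR \ge m/72$, and $128 \cdot 72 < 10^4$.
\end{proof}

\section{Abundance}
\label{s:abundance}

Theorem~\ref{thm:uniform} improves upon Hall's bound once $m$ exceeds a
suitable fixed power of~$p$.
To reach the range $m \ge Cp$, we need to keep track of constants: we have to
beat the factor $1/2$ in Hall's main term $p^2m/2$.
For large $p$, the first two terms in Proposition~\ref{prop:rank} suffice.

\subsection{Large primes}

\begin{prop}
  \label{prop:twothirds}
  Consider a sequence of groups $G$ of prime power orders $p^m$ along which
  $p \to \infty$ and $m/p \to \infty$. Then
  \[
  \liminf \frac{\kk(G)}{p^2m} \ge \frac 23.
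  \]
\end{prop}
\begin{proof}
  We may assume that $\kk(G) \le p^2m$ for all groups in the sequence.
  Asymptotic notation in this proof refers to the given sequence.
  Let $(\gamma_i)$ be the lower central series of $G$, let $c$ be the
  nilpotency class, and let $b_i = \log_p|\gamma_i:\gamma_{i+1}|$.
  Thus $b_i \ge 1$ for $i \le c$ and $b_1+\dotsb+b_c = m$.
  We first show that
  \begin{equation}
    \label{eq:class}
    c = (1-o(1))\,m.
  \end{equation}
  We use the following inequalities, valid for all integers $b \ge 1$:
  \begin{equation}
    \label{eq:widths}
    p^b-1 \ge p^2(p-1)(b-2), \qquad p^b-1 \ge p(p-1)(b-1).
  \end{equation}

  By Lemma~\ref{lem:layers}(\ref{lem:layers1}),
  $\sum_i (p^{b_i}-1) \le \kk(G) \le p^2m$.
  For each $J \subset \{1,\dotsc,c\}$, the first inequality in
  \eqref{eq:widths} thus gives
  \begin{equation}
    \label{eq:top}
    \sum_{i\in J}(b_i-1) \le |J| + \frac m{p-1}.
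  \end{equation}
  In particular, $m \le 2c + m/(p-1)$, so $c \to \infty$.

  Next, let $1 \le n \le c$.
  Apply Proposition~\ref{prop:rank} to the abelian normal subgroup
  $\gamma_n/\gamma_{2n}$ of $G/\gamma_{2n}$ and a flag which refines the lower
  central series.
  The penultimate term of this flag contains $\gamma_{n+1}/\gamma_{2n}$.
  Keeping only the first term in the proposition, we obtain
  \[
  \kk(G) \ge \frac p2 \sum_{n < i < 2n}(p^{b_i}-1).
  \]
  By the second inequality in \eqref{eq:widths},
  \begin{equation}
    \label{eq:dyadic}
    \sum_{\substack{n<i<2n\\ i \le c}}(b_i-1) \le \frac{2m}{p-1}.
  \end{equation}

  Fix $0 < \varepsilon < 1$.
  For large $c$, the integers $i$ with $\varepsilon c < i \le c$ can be covered
  by intervals $(n,2n)$, with $n \le c$, whose number is bounded in terms of
  $\varepsilon$ alone.
  Using \eqref{eq:dyadic} for these intervals and \eqref{eq:top} for the
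  indices $i \le \varepsilon c$, we find that
  \[
  m - c = \sum_{i=1}^c (b_i-1) \le \varepsilon m + o(m).
  \]
  As $\varepsilon$ was arbitrary, \eqref{eq:class} follows.

  Now let $A = \gamma_{\lfloor c/2\rfloor+1}$, an abelian normal subgroup of
  $G$. Let $A$ have order $p^R$ and rank $d$.
  By \eqref{eq:class}, $R \ge c/2 = (\frac 12 - o(1))m$.
  Corollary~\ref{cor:tail} with $s = 2$ gives $R \le 3d + 8m/p$, whence
  $d \ge (\frac 16 - o(1))m$.
  For any flag of $A$, we have $N_j \ge (p-1)j$ for all $j \le R$ by
  Lemma~\ref{lem:layers}(\ref{lem:layers2}).
  The first two terms in Proposition~\ref{prop:rank} therefore yield
  \[
  \kk(G) \ge \frac p{p+2}\Bigl(p(p-1)(R-1) + (p-1)^2(d-2p)\Bigr).
  \]
  Since $p \to \infty$ and $p = o(m)$, the right-hand side is at least
  $(\frac 12 + \frac 16 - o(1))\,p^2m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abundance}}

\begin{cor}
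  \label{cor:threefifths}
  There exists an absolute constant $C \ge 1$ such that
  $\kk(G) \ge \frac 35 p^2m$ for every group $G$ of prime power order $p^m$
  with $m \ge Cp$.
\end{cor}
\begin{proof}
  Otherwise, there is a sequence of groups with $m/p \to \infty$ and
  $\kk(G) < \frac 35p^2m$.
  After passing to a subsequence, either $p \to \infty$ or $p$ is constant.
  The first case contradicts Proposition~\ref{prop:twothirds}.
  In the second case, $\kk(G)/(p^2m) \to \infty$ by Theorem~\ref{thm:uniform},
  again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abundance}]
  Let $C$ be as in Corollary~\ref{cor:threefifths}, and suppose that
  $m \ge Cp$.
  Write $m = 2n+e$ as in \eqref{eq:hall}.
  Since $n \ge 1$, we have $n(p^2-1) + p^e \le p^2m/2$. Hence
  \[
  \tfrac 35\, p^2m \le \kk(G) \le \tfrac 12\, p^2m + a(G)\,p^3,
  \]
  and so $m \le 10\,a(G)\,p$.
\end{proof}

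\section{Representation growth}
\label{s:profinite}

The factor $E$ in Theorem~\ref{thm:both}(\ref{thm:both1}) is caused by abelian
sections of large exponent.
In an infinite pro-$p$ group, we can either avoid such sections altogether or
find ones whose exponent is so large that Proposition~\ref{prop:exponent}
alone suffices.

\subsection{Reminder: dimension subgroups and uniform subgroups}
\label{ss:reminder}

Let $G$ be a finitely generated pro-$p$ group.
We use the following facts, which go back to Lazard;
see \cite[Chs~4 and 11]{DdSMS99}.
\begin{enumerate}
\item \label{fact1}
  The dimension subgroups $G = D_1 \ge D_2 \ge \dotsb$ of $G$ over
  $\mathbf F_p$ are open and normal, and they satisfy
  $[D_i,D_j] \le D_{i+j}$ and $D_i^p \le D_{pi}$.
\item \label{fact2}
  If $D_i = D_{i+1}$ for some $i$, then $G$ has finite rank.
\item \label{fact3}
  If $G$ is infinite and has finite rank, then it has an open normal uniform
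  subgroup $U$ of some dimension $\delta \ge 1$.
  The subgroups $U_i = U^{p^i}$ are normal in $G$ and satisfy
  $|U:U_i| = p^{\delta i}$ and $[U_i,U_j] \le U_{i+j}$.
  For $i \le j$, the group $U_i/U_j$ has exponent $p^{j-i}$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:prop}}

\begin{prop}
  \label{prop:quotients}
  Let $G$ be a finitely generated pro-$p$ group of infinite rank.
  Then for each $m \ge 2$, there is a continuous quotient $H$ of $G$ of order
  $p^m$ with
  \[
  \kk(H) \ge 10^{-4}p^2m\,(1+\log_p m).
  \]
\end{prop}
\begin{proof}
  By \S\ref{ss:reminder}(\ref{fact2}), the series $(D_i)$ is strictly
  decreasing, so $|G:D_{m+1}| \ge p^m$.
  Let $H$ be a quotient of $G/D_{m+1}$ of order $p^m$.
  By \S\ref{ss:reminder}(\ref{fact1}), the images of the $D_i$ form an
  elementary short filtration of $H$.
  Now apply Theorem~\ref{thm:both}(\ref{thm:both2}).
\end{proof}

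\begin{proof}[Proof of Theorem~\ref{thm:prop}]
  If $G$ is not finitely generated, then its Frattini quotient is infinite and
  abelian, so $r_1(G) = \infty$.
  We may thus assume that $G$ is finitely generated.

  If $G$ has infinite rank, then Proposition~\ref{prop:quotients} with
  $m = \lfloor\log_p n\rfloor$ shows that, as $n \to \infty$,
  \[
  r_n(G) \ge 10^{-4}p^2m\log_p m
  = \bigl(10^{-4} - o(1)\bigr)\Bigl(\frac p{\log p}\Bigr)^2\log n\,\log\log n.
  \]

  Suppose that $G$ has finite rank, and let $U$ be as in
  \S\ref{ss:reminder}(\ref{fact3}).
  For $s \ge 1$, the group $G/U_{4s}$ has order $|G:U|\,p^{4\delta s}$.
  It contains the abelian normal subgroup $U_{2s}/U_{4s}$ of exponent
  $p^{2s}$, for which $\rho_{2s-1} \ge 1$.
  By Proposition~\ref{prop:exponent}, $\kk(G/U_{4s}) \ge p^s$.
  Hence $r_n(G)$ is bounded below by a positive multiple of $n^{1/(4\delta)}$,
  and the limit inferior in the theorem is infinite.
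\end{proof}

\subsection{Proof of Corollary~\ref{cor:profinite}}

Refining an argument of Pyber~\cite{Pyb92}, Keller showed that there is a
constant $\gamma > 0$ such that
\begin{equation}
  \label{eq:keller}
  \log\kk(H) \ge \gamma\,(\log|H|)^{1/7}
\end{equation}
for every finite group $H$ with trivial Frattini subgroup;
see \cite[proof of Cor.~3.3]{Kel11}.
This result depends on the classification of finite simple groups.
We use it only in the following proof.

\begin{proof}[Proof of Corollary~\ref{cor:profinite}]
  Let $\Phi$ be the Frattini subgroup of $G$.
  Suppose first that $G/\Phi$ is infinite.
  By factoring out finite intersections of cores of maximal open subgroups, we
  obtain arbitrarily large finite quotients $H$ of $G$ with trivial Frattini
  subgroup.
  The claim then follows from \eqref{eq:keller} by taking $n = |H|$.

  Now suppose that $t = |G:\Phi|$ is finite.
  Each irreducible character of $\Phi$ of degree at most $n$ lies under an
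  irreducible character of $G$ of degree at most $tn$.
  Each of the latter lies over at most $t$ irreducible characters of $\Phi$.
  Hence $r_{tn}(G) \ge r_n(\Phi)/t$.
  The group $\Phi$ is infinite and pronilpotent, so it is the direct product of
  its Sylow subgroups.
  If infinitely many of these are non-trivial, then $r_1(\Phi) = \infty$.
  Otherwise, $\Phi$ has an infinite pro-$p$ quotient for some prime $p$, and
  Theorem~\ref{thm:prop} applies.
\end{proof}

\section{Further questions}
\label{s:further}

The denominator in Theorem~\ref{thm:uniform} enters our proof only through
\eqref{eq:loss}.
It arises for sections whose exponent is large, but too small for
Proposition~\ref{prop:exponent} to make up for the loss in rank.
Our two inequalities from \S\ref{s:averages} both draw on the orders of
elements, and we have not been able to combine their gains.

\begin{qu}
  Is there an absolute constant $c > 0$ such that
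  $\kk(G) \ge c\,p^2m\,(1+\log_p m)$ for every group $G$ of order $p^m$ with
  $m \ge 2$?
\end{qu}

Even a positive answer may be far from the truth for fixed $p$.
Our methods do not give a lower bound of the form $m^{1+\varepsilon}$.
On the other hand, the author knows of no infinite family of $p$-groups, for a
fixed prime $p$, whose class numbers are bounded by a polynomial in $m$.
Similarly, Theorem~\ref{thm:abundance} has the correct order of growth in $p$
for each fixed abundance, but we do not claim that its joint dependence on $p$
and $a(G)$ is optimal.

\begin{qu}
  Is there an absolute constant $C$ such that $m \le p + C\,(a(G)+1)$ for
  every group $G$ of prime power order $p^m$?
\end{qu}

\end{document}
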